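\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ft}{\mathfrak t}
\newcommand{\mv}{\mathsf{Vir}}
\newcommand{\rd}{\mathrm d}
\newcommand{\rk}{\mathrm k}
\newcommand{\rD}{\mathrm D}
\newcommand{\rK}{\mathrm K}
\newcommand{\bfk}{\mathbf k}
\newcommand{\bfd}{\mathbf d}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\tg}{\wt\ft(\fg)^\e}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
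\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A direct construction of toroidal modules]{A direct construction of irreducible modules of toroidal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each integer $\e$, Chen, Li and Yu extended the $2$-toroidal Lie algebra by a Lie algebra of derivations and realized a class of irreducible highest weight modules for the extension. In this paper we give a short, self-contained proof of their theorem. It needs neither $\phi_\e$-coordinated modules of vertex algebras nor modules of the full toroidal Lie algebra. It comes down to one commutator of normally ordered products and one conjugation of $2\times2$ matrices.
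\end{abstract}

\maketitle

\section{Introduction}

A toroidal Lie algebra $\ft(\fg)$ is a central extension of the algebra of polynomial maps from a torus to a Lie algebra $\fg$. For a one-dimensional torus it is an affine Lie algebra. Its vertex representations go back to \cite{MRY,EM}, and it is usual to enlarge $\ft(\fg)$ by vector fields on the torus. Modules of highest weight type have been realized when one adds the vector fields in all directions but one \cite{EM,BB}, all vector fields \cite{B0,B1}, or the vector fields of divergence zero \cite{B2}.

Chen, Li and Yu \cite{CLY} studied, on the two-dimensional torus, the extensions
\[\tg=\ft(\fg)\oplus\cD^\e\qquad(\e\in\Z),\]
where $\cD^\e$ consists of the vector fields preserving the area form $t_0^{-\e}t_1^{-1}\rd t_1\wedge\rd t_0$, and the bracket contains a cocycle with parameter $\mu$. Their main theorem \cite[Theorem 3.2]{CLY} gives explicit formulas for an irreducible action of $\tg$ on
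\[L_{\wh\fg\rtimes\mv}(\ell,24\mu\ell-2,U,\beta)\ot V_{\wh\fh}(\ell,e^{\alpha\bfk}\C[L]),\]
the tensor product of an affine-Virasoro module and a Fock space. The case $\e=1$ is due to Billig \cite{B2}, and the case $\e=0$ to Chen, Li and Tan \cite{CLiT}. All three proofs rest on Billig's modules for the full toroidal Lie algebra \cite{B1}. In \cite{CLiT} these yield a homomorphism of vertex algebras attached to $\e=0$. In \cite{CLY} that homomorphism is transported to arbitrary $\e$ by the theory of $\phi$-coordinated modules \cite{Li,BLP}, after the brackets of all generating functions of $\tg$ have been computed.

In this paper we prove the theorem directly, for all $\e$ at once. We substitute the formal variable $z$ for $t_0$ and a vertex operator $E^1(z)$ for $t_1$, so that functions and $1$-forms on the torus become commuting fields. To a vector field $\xi=a\frac{\p}{\p t_0}+b\,t_1\frac{\p}{\p t_1}$ in $\cD^\e$ we attach an operator $\rho(\xi)$ which has only two terms and is linear in the non-commuting Heisenberg field. The proof then has two steps. First, if the affine-Virasoro module has central charge $c$, then
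\[[\rho(\xi),\rho(\bar\xi)]=\rho(\xi\bar\xi-\bar\xi\xi)+\frac{c+2}{12}\Res a'''\bar a .\]
Second, after the substitution, the cocycle in the bracket of $\tg$ equals $2\mu\ell\Res a'''\bar a$ up to an explicit coboundary. The two cocycles match when $c=24\mu\ell-2$.

The closest earlier work in method is Larsson's \cite{La}, which generalizes \cite{EM}. The reading of $z\mapsto(z,E^1(z))$ as a curve on the torus and the shape of $\rho(\xi)$ are his \cite[Theorem 3.1]{La}. He treats all vector fields and obtains an extension with further cocycles, whose values are not $1$-forms. The two functionals that make up our coboundary also appear in \cite[Section 2]{La}. Our second step is an explicit instance of the known principle that cocycles built from Jacobians do not depend, up to coboundaries, on the frame (compare \cite[Section II]{BN}). What we add is the observation that on $\cD^\e$, with the normal ordering fitted to the area form, both the anomaly and the defining cocycle reduce to the Virasoro cocycle. No result of the papers cited above is used in the proofs.

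The paper is arranged as follows. Section 2 describes $\tg$ in terms of differential forms. Section 3 states the main theorem (Theorem \ref{main}) and deduces the description of the modules as highest weight modules (Theorem \ref{main2}). Section 4 proves the one identity on normally ordered products that we need. Section 5 proves Theorem \ref{main}.

Throughout, vector spaces are complex, $\N$ denotes the nonnegative integers and $\Z^\times$ the nonzero integers. For a formal series $A=A(z)$, we write $A'$ for its derivative and $\Res A$ for its coefficient of $z^{-1}$. We set $\delta=\sum_{n\in\Z}w^nz^{-n-1}$. We fix $\mu\in\C$ and $\e\in\Z$, and put
\[\nu=\e-1.\]

\section{Toroidal Lie algebras}

In this section we recall the algebras of \cite{CLY} in a form that avoids indices.

\subsection{The Lie algebras $\tg$}
Let $\cR=\C[t_0^{\pm1},t_1^{\pm1}]$, $\rd_i=t_i\frac{\p}{\p t_i}$ and $\rk_i=t_i^{-1}\rd t_i$. Let $\cK=(\cR\rk_0\oplus\cR\rk_1)/\rd\cR$ be the space of $1$-forms modulo exact forms. We write a derivation of $\cR$ and its Jacobian matrix as
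\[\xi=s\,\rd_0+b\,\rd_1=a\frac{\p}{\p t_0}+b\,\rd_1\quad(a=t_0s),\qquad
J=\begin{pmatrix}\rd_0s&\rd_1s\\ \rd_0b&\rd_1b\end{pmatrix}.\]
Rows and columns are numbered $0,1$. Quantities attached to a second derivation $\bar\xi$ carry a bar, and those attached to the commutator $\hat\xi=\xi\bar\xi-\bar\xi\xi$ carry a hat. Thus
\begin{equation}\label{hat}
\hat a=\xi(\bar a)-\bar\xi(a),\qquad \hat s=\xi(\bar s)-\bar\xi(s),\qquad
\hat J=\xi(\bar J)-\bar\xi(J)+[\bar J,J].
\end{equation}

Let $\fg$ be any Lie algebra with a symmetric invariant bilinear form $\langle\cdot,\cdot\rangle$. The full toroidal Lie algebra is $(\cR\ot\fg)\oplus\cK\oplus\Der\cR$, where $\cK$ is central in $\ft(\fg)=(\cR\ot\fg)\oplus\cK$ and
\begin{gather}
[f\ot u,g\ot v]=fg\ot[u,v]+\langle u,v\rangle\,g\,\rd f,\label{br1}\\
[\xi,f\ot u]=\xi(f)\ot u,\qquad [\xi,\omega]=\cL_\xi\omega,\label{br2}\\
[\xi,\bar\xi]=\hat\xi+\mu\tr(J\,\rd\bar J).\label{br3}
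\end{gather}
Here $\cL_\xi(g\,\rd f)=\xi(g)\,\rd f+g\,\rd\xi(f)$ is the Lie derivative. For $\xi=t^m\rd_i$ and $\bar\xi=t^n\rd_j$, in multi-index notation, we have
\[\tr(J\,\rd\bar J)=m_jn_i\,t^m\rd(t^n)=-m_jn_i\,t^{m+n}(m_0\rk_0+m_1\rk_1)\quad\text{in }\cK,\]
so these are the relations used in \cite{CLY}.

Let $\cD^\e$ be the space of derivations that satisfy
\begin{equation}\label{div}
\frac{\p a}{\p t_0}+\rd_1b=\e\,\frac{a}{t_0},\qquad\text{or equivalently}\qquad \tr J=\nu s.
\end{equation}
The contraction of $\xi$ with $\Omega=t_0^{-\e}\,\rk_1\wedge\rd t_0$ is
\[\theta=t_0^{-\e}(b\,\rd t_0-a\,\rk_1).\]
Condition \eqref{div} says that $\rd\theta=0$, that is, $\cL_\xi\Omega=0$. Hence $\cD^\e$ is closed under commutators, and
\begin{equation}\label{theta}
\cL_\xi\bar\theta=\hat\theta\qquad(\xi,\bar\xi\in\cD^\e).
\end{equation}
We study the subalgebra $\tg=\ft(\fg)\oplus\cD^\e$.

\subsection{Generating functions}
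For $j\in\Z$ and $n\in\Z^\times$, set
\[\rk_{j,n}=\tfrac1n t_0^jt_1^n\rk_0,\qquad
\tilde\rd^\e_{j,n}=t_0^jt_1^n\big((j-\nu)\rd_1-n\rd_0\big),\qquad
\rd^\e_{j,n}=\tilde\rd^\e_{j,n}-\mu\nu\big(j-\tfrac\nu2\big)n^2\rk_{j,n}.\]
For $x$ equal to $t_1^m\ot u$, $\rk_1$ or $\rd_1$, and for $n\in\Z^\times$, define
\[x^\e(z)=\sum_{j\in\Z}(t_0^jx)z^{\e-j-1},\qquad
\rK_n^\e(z)=\sum_{j\in\Z}\rk_{j,n}z^{-j},\qquad
\rD_n^\e(z)=\sum_{j\in\Z}\rd^\e_{j,n}z^{2\e-j-2}.\]
Looking at one degree in $(t_0,t_1)$ at a time, one sees that $\tg$ is spanned by $\rk_0$, $t_0^{\e-1}\rd_0$ and the coefficients of these series. We shall not need the brackets of the series.

\section{Realization of irreducible highest weight $\tg$-modules}

In this section we state the main theorem and identify the modules that it provides.

\subsection{Modules for affine-Virasoro and Heisenberg algebras}
A \emph{field} on a vector space $W$ is an element of $\Hom(W,W((z)))$. Write $A=A^++A^-$, where $A^+$ collects the nonnegative powers of $z$. The normally ordered product of two fields is the field
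\[\no{AB}=A^+B+BA^-.\]
If all coefficients of $A$ commute with all coefficients of $B$, we say that $A$ and $B$ \emph{commute}. In that case $A(z)B(w)\in\Hom(W,W((z,w)))$, so the ordinary product $AB$ exists, and it equals $\no{AB}$.

A restricted module of level $\ell$ and central charge $c$ for the affine-Virasoro algebra $\wh\fg\rtimes\mv$ is a space $M$ with fields $L_\fg(z)=\sum L_\fg(m)z^{-m-2}$ and $u(z)=\sum u(m)z^{-m-1}$, linear in $u\in\fg$, such that
\begin{equation}\label{av}
\begin{split}
[u(z),v(w)]&=[u,v](w)\,\delta+\ell\langle u,v\rangle\,\p_w\delta,\\
[L_\fg(z),u(w)]&=u'(w)\,\delta+u(w)\,\p_w\delta,\\
[L_\fg(z),L_\fg(w)]&=L_\fg'(w)\,\delta+2L_\fg(w)\,\p_w\delta+\tfrac c{12}\,\p_w^3\delta.
\end{split}
\end{equation}
For an irreducible $\fg$-module $U$ and $\beta\in\C$, the irreducible highest weight module $L_{\wh\fg\rtimes\mv}(\ell,c,U,\beta)$ is such a module. It is $\N$-graded by $L_\fg(0)-\beta$, with $U$ in degree $0$.

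Let $\ell\ne0$ and $\alpha\in\C$. Let $\fh=\C\bfk\oplus\C\bfd$ and $L=\Z\bfk$. The Heisenberg algebra $\wh\fh$ at level $\ell$ has the relations
\[[\bfd(m),\bfk(n)]=\ell m\,\delta_{m+n,0},\qquad[\bfk(m),\bfk(n)]=[\bfd(m),\bfd(n)]=0.\]
It acts on the Fock space
\[F=V_{\wh\fh}(\ell,e^{\alpha\bfk}\C[L])=\bigoplus_{r\in\Z}F_r,\qquad
F_r=\C[\bfk(-m),\bfd(-m)\mid m\ge1]\,e_r,\]
where $e_r=e^{(\alpha+r)\bfk}$ is killed by the positive modes, $\bfk(0)=0$, and $\bfd(0)e_r=(\alpha+r)e_r$. We grade $F$ by $\deg e_r=0$ and $\deg\bfk(-m)=\deg\bfd(-m)=m$. Let $e^{n\bfk}$ be the operator that commutes with the nonzero modes and sends $e_r$ to $e_{r+n}$. For $h\in\fh$ and $n\in\Z$, define the fields
\begin{gather*}
h(z)=\sum_{m\in\Z}h(m)z^{-m-1},\qquad
L_\fh(z)=\tfrac1\ell\no{\bfk(z)\bfd(z)}=\tfrac1\ell\no{\bfd(z)\bfk(z)},\\
E^n(z)=\exp\Big(\frac n\ell\sum_{m\ge1}\frac{\bfk(-m)}mz^m\Big)
\exp\Big(-\frac n\ell\sum_{m\ge1}\frac{\bfk(m)}mz^{-m}\Big)e^{n\bfk}.
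\end{gather*}
The field $E^n(z)$ is denoted by $E^{n\bfk}(z)$ in \cite{CLY}. The fields $\bfk(z)$ and $E^n(z)$ all commute, and the definitions give
\begin{equation}\label{E}
E^mE^n=E^{m+n},\qquad (E^n)'=\tfrac n\ell\,\bfk(z)E^n,\qquad [\bfd(m),E^n]=nz^mE^n.
\end{equation}

\subsection{The main construction}
On $M\ot F$, put $x^\e(z)=z^\e x(z)$ for $x\in\ff=\fg\oplus\fh$, and
\[L_\ff(z)=L_\fg(z)+L_\fh(z)=\sum_{m\in\Z}L_\ff(m)z^{-m-2},\qquad
L_\ff^\e(z)=z^{2\e}L_\ff(z)+(\e^2-2\e)\mu\ell\,z^{2\e-2}.\]

\begin{thm}\label{main}
Let $\ell,\alpha\in\C$ with $\ell\neq0$, and let $M$ be a restricted $\wh\fg\rtimes\mv$-module of level $\ell$ and central charge $24\mu\ell-2$. Then $W=M\ot F$ is a $\tg$-module on which, for $u\in\fg$, $m\in\Z$ and $n\in\Z^\times$,
\begin{gather}
\rk_0=\ell,\qquad t_0^{\e-1}\rd_0=-L_\ff(\e-1)+\delta_{\e,1}\mu\ell,\label{act1}\\
(t_1^m\ot u)^\e(z)=u^\e E^m,\qquad \rk_1^\e(z)=\bfk^\e,\qquad \rd_1^\e(z)=\bfd^\e,\qquad
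\rK_n^\e(z)=\tfrac\ell nE^n,\label{act2}\\
\begin{split}
\rD_n^\e(z)={}&n\no{L_\ff^\e E^n}+\tfrac12n\e(\e-1)z^{2\e-2}E^n-z^\e\big(\no{\bfd^\e E^n}\big)'\\
&+n^2\big(\mu-\tfrac1\ell\big)z^\e(\bfk^\e)'E^n.
\end{split}\label{act3}
\end{gather}
Formula \eqref{act3} is equivalent to
\begin{equation}\label{act4}
\rD_n^\e(z)=n\big(z^{2\e}L_\fg+(\e^2-2\e)\mu\ell\,z^{2\e-2}\big)E^n
-z^\e\no{(\bfd^\e)'E^n}+\mu n^2z^\e(\bfk^\e)'E^n.
\end{equation}
The submodules of $W$ are the spaces $N\ot F$, where $N$ is a submodule of $M$. In particular, $W$ is irreducible when $M=L_{\wh\fg\rtimes\mv}(\ell,24\mu\ell-2,U,\beta)$, for any irreducible $\fg$-module $U$ and any $\beta\in\C$.
\end{thm}

The last case is \cite[Theorem 3.2]{CLY}. The proof is given in Section 5.

\subsection{Identification with highest weight modules}
Let $\tg_{(k)}$ be the subspace of $\tg$ of degree $-k$ in $t_0$. Given an irreducible $\tg_{(0)}$-module $T$, let $\tg_{(k)}$ act on it by zero for $k<0$, and induce to $\tg$. The quotient of the induced module by its largest proper graded submodule is denoted by $L_{\tg}(T)$.

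\begin{thm}\label{main2}
Let $M=L_{\wh\fg\rtimes\mv}(\ell,24\mu\ell-2,U,\beta)$ with $U$ irreducible. Then $W\cong L_{\tg}(T)$, where $T$ is spanned by the vectors $x_r=x\ot e_r$ $(x\in U,\ r\in\Z)$ and $\tg_{(0)}$ acts on $T$ by
\begin{gather*}
(t_1^m\ot u)x_r=(ux)_{r+m},\quad (t_1^m\rk_0)x_r=\ell x_{r+m},\quad \rk_1x_r=0,\quad \rd_1x_r=(\alpha+r)x_r,\\
\rd^\e_{0,n}x_r=\Big(n\big(\beta+(\e^2-2\e)\mu\ell\big)+(1-\e)\big(\alpha+r+\tfrac12n\e\big)\Big)x_{r+n},
\end{gather*}
and, if $\e=1$, by $\rd_0x_r=(\mu\ell-\beta)x_r$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, $W$ is an irreducible $\N$-graded module with $W_{(0)}=T$. By the Poincar\'e--Birkhoff--Witt theorem, $T$ is irreducible over $\tg_{(0)}$ and $W\cong L_{\tg}(T)$.

Applied to $x_r$, the fields $zu(z)$, $z^2L_\fg$, $E^n$, $\bfk(z)$ and $\bfk(z)'$ and the products of them occurring above have no negative powers of $z$. The constant terms of the first three act as $u$, $\beta$ and $e^{n\bfk}$. This gives every formula except the one for $\rd^\e_{0,n}=\Res z^{1-2\e}\rD_n^\e(z)$. It also shows that the first and last terms of \eqref{act4} contribute $n(\beta+(\e^2-2\e)\mu\ell)$ and $0$ to that formula.

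Write $E^n=\sum_mE_mz^{-m}$. The middle term contributes $\sum_m(m-\nu)\bfd(m)E_{-m}$, with $\bfd(m)$ moved to the right when $m\ge\nu$. If $\bfd(m)$ were moved to the right when $m\ge0$, the sum would send $x_r$ to $-\nu(\alpha+r)x_{r+n}$. Since $[\bfd(m),E_{-m}]=nE_0$, the change of ordering adds
\[n\sum_{0\le m<\nu}(m-\nu)\quad\text{if }\nu\ge0,\qquad -n\sum_{\nu\le m<0}(m-\nu)\quad\text{if }\nu<0\]
to this coefficient. Both sums equal $-\frac12n\nu\e$, which gives the stated formula.
\end{proof}

\begin{rem}
These are the formulas that describe the loop module $T_{\ell,U,\alpha,b}$ in the proof of \cite[Theorem 3.4]{CLY}. So Theorem \ref{main2} recovers the second main result of that paper.
\end{rem}

\section{Basics on normally ordered products}

For fields $A,B$, an operator $S$ and $f\in\C[z^{\pm1}]$, the definition gives
\begin{equation}\label{leib}
\begin{gathered}
\big(\no{AB}\big)'=\no{A'B}+\no{AB'},\qquad \no{A(fB)}=f\no{AB},\\
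[S,\no{AB}]=\no{[S,A]B}+\no{A[S,B]}.
\end{gathered}
\end{equation}
In particular, one may integrate by parts under $\Res$. A power of $z$ cannot in general be pulled out of the first factor.

The next lemma is a case of the standard quasi-associativity formula (see \cite{K}). We include its proof.

\begin{lem}\label{qa}
Let $X,A,B$ be fields such that $[X(z),B(w)]=\sum_{j\ge0}C_j(w)\,\p_w^j\delta$, a finite sum in which the $C_j$ are fields. If $A$ commutes with $B$ and with every $C_j$, then
\[\no{\big(\no{XA}\big)B}=\no{X(AB)}+\sum_{j\ge0}\frac1{j+1}A^{(j+1)}C_j.\]
\end{lem}

\begin{proof}
Split $\delta=\delta^++\delta^-$ according to the powers of $z$. Then $\delta^-$ and $-\delta^+$ are the two expansions of $(z-w)^{-1}$, so
\[\mp\delta^\pm\,\p_w^j\delta^\pm=\tfrac1{j+1}\,\p_w^{j+1}\delta^\pm.\]
Put $Y=\no{XA}$ and $R=X^+(z)A(z)B(w)+A(z)B(w)X^-(z)\in\Hom(W,W((z,w)))$. Since $[X^\pm(z),B(w)]=\sum_jC_j(w)\p_w^j\delta^\pm$, we have
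\[Y(z)B(w)=R+\sum_jA(z)C_j(w)\p_w^j\delta^-,\qquad
B(w)Y(z)=R-\sum_jA(z)C_j(w)\p_w^j\delta^+.\]
Therefore
\begin{align*}
\no{Y(w)B(w)}&=\Res_z\big(\delta^-\,Y(z)B(w)+\delta^+\,B(w)Y(z)\big)\\
&=\Res_z\Big(R\,\delta+\sum_j\tfrac1{j+1}A(z)C_j(w)\,\p_w^{j+1}\delta\Big).
\end{align*}
The last residue is the right side of the asserted identity.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $M$ is a restricted $\wh\fg\rtimes\mv$-module of level $\ell\ne0$ and central charge $c$, all fields act on $W=M\ot F$, and $\xi,\bar\xi\in\cD^\e$. The value of $c$ plays no role until Section \ref{end}.

\subsection{Fields attached to functions, forms and derivations}
Put
\[\kappa=\tfrac1\ell\bfk(z),\qquad P=\bfd^\e(z).\]
Let $\cA$ be the algebra generated by $z^{\pm1}$, the fields $E^n$, and $\kappa$ with all its derivatives. Its elements commute with one another and with $u(z)$ and $L_\fg$. We view $f\in\cR$ as an element of $\cA$ by substituting $t_0\mapsto z$ and $t_1^n\mapsto E^n$. Derivations of $\cR$ are always applied before this substitution. By \eqref{E} and the Heisenberg relations,
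\begin{equation}\label{chain}
f'=\frac{\p f}{\p t_0}+\kappa\,\rd_1f,\qquad [\bfd(m),f]=z^m\rd_1f,\qquad[\bfd(m),\kappa]=mz^{m-1}.
\end{equation}
A $1$-form $\omega$ gives a field $\omega(z)\in\cA$, through the $\cR$-linear map with $\rd t_0\mapsto1$ and $\rk_1\mapsto\kappa$. This map sends $g\,\rd f$ to $gf'$. Set
\[q=\theta(z)=z^{-\e}(b-a\kappa),\qquad \rho(\xi)=\Res\big(-aL_\fg+\no{Pq}\big).\]
The first identity in \eqref{chain} gives
\begin{equation}\label{q}
z^\e q\,\rd_1f=\xi(f)-af'.
\end{equation}
Let $P_m=\Res z^mP=\bfd(m+\e)$. By \eqref{chain} and \eqref{div},
\[[P_m,q]=z^m(\rd_1b-\kappa\,\rd_1a)-(m+\e)z^{m-1}a=-(z^ma)'.\]
Equivalently,
\begin{equation}\label{Pq}
[P(z),q(w)]=-\p_w\big(a(w)\delta\big).
\end{equation}
The integer $\e$ has disappeared from this formula. This is why the normal ordering in $\rho(\xi)$ is taken with respect to $P$ rather than $\bfd(z)$.

\begin{lem}\label{basic}
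For $f\in\cR$, a $1$-form $\omega$ and $u\in\fg$, we have
\begin{enumerate}
\item $[\rho(\xi),f]=\xi(f)-af'$;
\item $[\rho(\xi),\omega(z)]=(\cL_\xi\omega)(z)-(a\,\omega(z))'$;
\item $[\rho(\xi),fu(z)]=\xi(f)u(z)-(af\,u(z))'$;
\item $[\rho(\xi),L_\fg]=-aL_\fg'-2a'L_\fg-\frac c{12}a'''$;
\item $[\rho(\xi),P]=z^\e(\rd_1a)L_\fg-\no{P'a}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{chain}, $[P(z),f(w)]=w^\e(\rd_1f)(w)\,\delta$, and this commutes with $q$. Hence
\[[\rho(\xi),f(w)]=\Res_zq(z)[P(z),f(w)]=w^\e q(w)(\rd_1f)(w),\]
and (1) follows from \eqref{q}. For $\omega=g\,\rd f$, part (1) gives
\[[\rho(\xi),gf']=(\xi(g)-ag')f'+g(\xi(f)-af')'=\xi(g)f'+g\,\xi(f)'-(agf')',\]
which is (2). The field $\no{Pq}$ acts only on $F$. So \eqref{av} gives (4) and $[\rho(\xi),u(z)]=-(a\,u(z))'$, and the latter together with (1) gives (3). Finally, $P_m$ commutes with $P$ and $L_\fg$, so
\[[P_m,\rho(\xi)]=\Res\big(-z^{m+\e}(\rd_1a)L_\fg-\no{P(z^ma)'}\big)
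=\Res z^m\big(-z^\e(\rd_1a)L_\fg+\no{P'a}\big).\]
This is (5).
\end{proof}

\subsection{The Virasoro cocycle}

\begin{prop}\label{vir}
We have $[\rho(\xi),\rho(\bar\xi)]=\rho(\hat\xi)+\frac{c+2}{12}\Res a'''\bar a$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(2) and \eqref{theta}, $[\rho(\xi),\bar q]=\hat q-(a\bar q)'$. By \eqref{q}, $z^\e\bar q\,\rd_1a=\bar\xi(a)-\bar aa'$. So \eqref{leib} and Lemma \ref{basic} give
\begin{align*}
[\rho(\xi),-\bar aL_\fg]&=-\big(\xi(\bar a)-a\bar a'\big)L_\fg+\bar a\big(aL_\fg'+2a'L_\fg+\tfrac c{12}a'''\big),\\
[\rho(\xi),\no{P\bar q}]&=\big(\bar\xi(a)-\bar aa'\big)L_\fg-\no{\big(\no{P'a}\big)\bar q}+\no{P\big(\hat q-(a\bar q)'\big)}.
\end{align*}
By \eqref{Pq}, $[P'(z),\bar q(w)]=\bar a'(w)\p_w\delta+\bar a(w)\p_w^2\delta$. Lemma \ref{qa} therefore gives
\[\no{\big(\no{P'a}\big)\bar q}=\no{P'(a\bar q)}+\tfrac12a''\bar a'+\tfrac13a'''\bar a.\]
The sum of the two commutators is thus
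\[-\hat aL_\fg+\no{P\hat q}+\big(a\bar aL_\fg-\no{P(a\bar q)}\big)'
+\tfrac c{12}a'''\bar a-\tfrac12a''\bar a'-\tfrac13a'''\bar a.\]
Take residues, and note that $\frac c{12}+\frac12-\frac13=\frac{c+2}{12}$.
\end{proof}

\subsection{Comparison with the toroidal cocycle}
For a linear map $\tau:\cD^\e\to\End W$, write
\[\p\tau=[\rho(\xi),\tau(\bar\xi)]-[\rho(\bar\xi),\tau(\xi)]-\tau(\hat\xi).\]
Put $y=z\kappa$ and $p=\rd_1s$, and define
\[\sigma_0(\xi)=\Res z^{-1}s,\qquad\sigma_1(\xi)=\Res py',\qquad
\sigma=\big(1-\tfrac{\nu^2}2\big)\sigma_0-\sigma_1.\]

\begin{prop}\label{cob}
We have $\Res\tr(J\bar J')=2\Res a'''\bar a+\p\sigma$.
\end{prop}

\begin{proof}
By \eqref{chain}, $zf'=\rd_0f+y\,\rd_1f$. We pass to the frame $(\rd_0+y\rd_1,\rd_1)$, whose first vector is tangent to the curve. With $G=\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$, we get
\[K=G^{-1}JG=\begin{pmatrix}\lambda&p\\ \gamma&\nu s-\lambda\end{pmatrix},\qquad
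\lambda=zs',\quad\gamma=zb'-y\lambda,\]
where the lower right entry comes from $\tr J=\nu s$. We have $G^{-1}\bar J'G=\bar K'+[G^{-1}G',\bar K]$ and $G^{-1}G'=\left(\begin{smallmatrix}0&0\\y'&0\end{smallmatrix}\right)$. Moreover, conjugation by $G$ does not change upper right entries. Hence $\tr(J\bar J')=\tr(K\bar K')+y'[\bar J,J]_{01}$, that is,
\begin{equation}\label{split}
\tr(J\bar J')=\Big(\lambda\bar\lambda'+(\nu s-\lambda)(\nu\bar s-\bar\lambda)'\Big)
+\Big(p\bar\gamma'+\gamma\bar p'+y'[\bar J,J]_{01}\Big).
\end{equation}

Consider the second group of terms. Lemma \ref{basic}(2) with $\omega=\rk_1$ gives $[\rho(\xi),\kappa]=(b-sy)'$, so $[\rho(\xi),y]=\gamma-ay'$. With Lemma \ref{basic}(1), it follows that
\[[\rho(\xi),\bar py']=\xi(\bar p)y'+\bar p\gamma'-(a\bar py')'.\]
By \eqref{hat}, $\hat p=\xi(\bar p)-\bar\xi(p)+[\bar J,J]_{01}$. Therefore
\[\p\sigma_1=\Res\big(\bar p\gamma'-p\bar\gamma'-y'[\bar J,J]_{01}\big),\]
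and the second group in \eqref{split} has residue $-\p\sigma_1$.

For the first group, note that $\Res(s\bar\lambda'+\lambda\bar s')=\Res(-s'\bar\lambda+\lambda\bar s')=0$. So this group has residue $\Res(2\lambda\bar\lambda'+\nu^2s\bar s')$. Since $a'=s+\lambda$, the same vanishing gives
\[\Res a'''\bar a=\Res a'\bar a''=\Res(\lambda\bar\lambda'+s\bar s').\]
Lemma \ref{basic}(1) and \eqref{hat} give $\p\sigma_0=\Res(\bar ss'-s\bar s')=-2\Res s\bar s'$. Thus the first group has residue $2\Res a'''\bar a+(1-\frac{\nu^2}2)\p\sigma_0$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
Now let $c=24\mu\ell-2$. Define a linear map $\pi:\tg\to\End W$ by
\[\pi(f\ot u)=\Res fu(z),\qquad\pi(\omega)=\ell\Res\omega(z),\qquad
\pi(\xi)=\rho(\xi)+\mu\ell\,\sigma(\xi).\]
It is well defined on $\cK$ because $\Res f'=0$.

\medskip\noindent\textbf{The map $\pi$ is a representation.}
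The operators $\pi(\omega)$ and $\sigma(\xi)$ are residues of elements of $\cA$. So they commute with one another and with every $\pi(f\ot u)$. By \eqref{av},
\[[\pi(f\ot u),\pi(g\ot v)]=\Res\big(fg\,[u,v](z)+\ell\langle u,v\rangle gf'\big),\]
which is \eqref{br1}. Taking residues in Lemma \ref{basic}(2) and (3) gives \eqref{br2}. By Propositions \ref{vir} and \ref{cob},
\[[\pi(\xi),\pi(\bar\xi)]=\pi(\hat\xi)+\mu\ell\big(2\Res a'''\bar a+\p\sigma\big)
=\pi(\hat\xi)+\pi\big(\mu\tr(J\,\rd\bar J)\big),\]
which is \eqref{br3}.

\medskip\noindent\textbf{The explicit formulas.}
For $\xi=t_0^j\rd_1$ we have $a=s=0$ and $q=z^{j-\e}$, so $\pi(\xi)=\bfd(j)$. The rest of \eqref{act2} and the equality $\pi(\rk_0)=\ell$ are immediate from the definition of $\pi$.

For $\xi=\tilde\rd^\e_{j,n}$ we have $s=-nz^jE^n$ and $q=(z^{j-\nu}E^n)'$. Hence
\begin{align*}
\rho(\xi)&=\Res z^{j+1}\big(nL_\fg E^n-z^{-\e}\no{P'E^n}\big),\\
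\sigma(\xi)&=\Res z^{j+1}\Big(n\big(\tfrac{\nu^2}2-1\big)z^{-2}+n^2\big(\kappa'+z^{-1}\kappa\big)\Big)E^n.
\end{align*}
Since $j\Res z^{j-1}E^n=-n\Res z^j\kappa E^n$, we also have
\[\pi(\rd^\e_{j,n}-\xi)=-\mu\ell\nu n\big(j-\tfrac\nu2\big)\Res z^{j-1}E^n
=\mu\ell\Res z^{j+1}\Big(n\tfrac{\nu^2}2z^{-2}+n^2\nu z^{-1}\kappa\Big)E^n.\]
Adding, and using $\nu^2-1=\e^2-2\e$, we obtain
\[\pi(\rd^\e_{j,n})=\Res z^{j+1}\Big(nL_\fg E^n-z^{-\e}\no{P'E^n}
+\mu\ell\big(n(\e^2-2\e)z^{-2}+n^2z^{-\e}(z^\e\kappa)'\big)E^n\Big).\]
This is \eqref{act4}.

By \eqref{chain}, $[\bfd(z),\kappa(w)]=\p_w\delta$ and $[P(z),E^n(w)]=nw^\e E^n(w)\delta$. Lemma \ref{qa}, applied to $(X,A,B)=(\bfd(z),z^\e,\kappa)$ and to $(P,z^\e\kappa,E^n)$, gives
\begin{gather}
\no{P\kappa}=z^\e L_\fh+\tfrac12\e\nu z^{\e-2},\label{Pk}\\
\no{\big(z^\e\no{P\kappa}\big)E^n}=z^\e\no{P(\kappa E^n)}+nz^\e(z^\e\kappa)'E^n.\notag
\end{gather}
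Insert the first identity in the second, multiply by $n$, and use $n\kappa E^n=(E^n)'$. The result is
\[n\no{(z^{2\e}L_\fh)E^n}+\tfrac12n\e\nu z^{2\e-2}E^n
=z^\e\big(\no{PE^n}\big)'-z^\e\no{P'E^n}+\tfrac{n^2}\ell z^\e(\bfk^\e)'E^n.\]
This says that the right sides of \eqref{act3} and \eqref{act4} are equal.

For $\xi=t_0^{\e-1}\rd_0$ we have $a=z^\e$, $q=-\kappa$ and $p=0$. So $\sigma(\xi)=\delta_{\e,1}$, and $\rho(\xi)=-L_\ff(\e-1)$ by \eqref{Pk}. This proves \eqref{act1}.

\medskip\noindent\textbf{Submodules.}
The formulas show that $N\ot F$ is a submodule whenever $N$ is a submodule of $M$. Conversely, let $W'$ be a submodule of $W$. By \eqref{act2} it is stable under $\wh\fh$. The operator $\bfd(0)$ separates the spaces $F_r$. On each $F_r$, the negative modes act as the polynomial variables, and the positive modes act as nonzero multiples of the partial derivatives. Hence
\[W'=\bigoplus_{r\in\Z}N_r\ot F_r,\qquad N_r=\{x\in M\mid x\ot e_r\in W'\}.\]
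The element $\rk_{0,n}$ sends $x\ot e_r$ to $\frac\ell n\,x\ot e_{r+n}$. So all the $N_r$ are equal to one space $N$, and $W'=N\ot F$.

The elements $t_0^m\ot u$ act as $u(m)$, so $N$ is stable under $\wh\fg$. By \eqref{act4}, $L_\fg E^1$ differs from $z^{-2\e}\rD_1^\e(z)$ by a field that acts only on $F$. Thus, for $x\in N$, the coefficients of $L_\fg(z)x\ot E^1(z)e_0$ lie in $N\ot F$. The component of this series with second factor of degree $0$ is $L_\fg(z)x\ot e_1$. Therefore $N$ is stable under every $L_\fg(m)$, and it is a submodule of $M$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
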